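\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof of the transversal Ghouila-Houri theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $D_1,\ldots,D_n$ be digraphs on the same $n$ vertices. A directed Hamilton
cycle is \textit{transversal} if its edges can be listed as $e_1,\ldots,e_n$
with $e_i\in E(D_i)$ for every $i$. Cheng, Li, Sun and Wang proved that such a
cycle exists when $n$ is sufficiently large and every $D_i$ has minimum
semi-degree at least $\frac n2$. We give a short, self-contained proof which
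works for every $n\geq2$ and needs no regularity, absorption or stability
argument. Its main ingredient is a rotation lemma for a single digraph of
minimum out-degree at least $\frac n2$. The transversal Dirac theorem of Joos
and Kim follows for every $n\geq 3$.
\end{abstract}

\section{Introduction}

Many conditions that force a given subgraph in one graph also force a copy
whose edges come from different graphs, each satisfying the condition. Joos
and Kim \cite{JK} formalized such statements through the following notion.

\begin{definition}
Let $\mathcal G=\{G_1,\ldots,G_m\}$ be a collection of graphs or digraphs, not
necessarily distinct, on a vertex set $V$. A graph or digraph $H$ with
$V(H)\subseteq V$ is \textit{transversal} in $\mathcal G$ if it has exactly
$m$ edges, and these can be listed as $e_1,\ldots,e_m$ so that
$e_i\in E(G_i)$ for every $i$. The indices $1,\ldots,m$ are called
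\textit{colors}.
\end{definition}

For Hamilton cycles, the basic result is the next theorem. It was conjectured
by Aharoni (see \cite{ADGMS}), and an asymptotic form was obtained earlier by
Cheng, Wang and Zhao \cite{CWZ}.

\begin{theorem}[Joos and Kim \cite{JK}]\label{thm:JK}
For $n\geq3$, any $n$ graphs on the same $n$ vertices, each of minimum degree
at least $\frac n2$, have a transversal Hamilton cycle.
\end{theorem}

Cheng and Staden \cite{CS} proved a stability version of
Theorem~\ref{thm:JK}. Further results of this kind are surveyed in \cite{SWW}.

\subsection{Main result}

Our digraphs have no loops or parallel edges, but may contain both $xy$ and
$yx$. For a digraph $D$, we write $\delta^+(D)$ and $\delta^-(D)$ for its
minimum out-degree and in-degree. The smaller of the two is the
\textit{minimum semi-degree} $\delta^0(D)$. For a collection $\mathcal D$ of
digraphs, $\delta^+(\mathcal D)$, $\delta^-(\mathcal D)$ and
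$\delta^0(\mathcal D)$ are the minima of these parameters over its members.
The directed counterpart of Dirac's theorem reads as follows.

\begin{theorem}[Ghouila-Houri \cite{GH}]\label{thm:GH}
A digraph $D$ on $n\geq2$ vertices has a directed Hamilton cycle whenever
$\delta^0(D)\geq\frac n2$.
\end{theorem}

Chakraborti, Kim, Lee and Seo \cite{CKLS} asked for a transversal version.
Cheng, Li, Sun and Wang \cite{CLSW} provided one: for all sufficiently large
$n$, a collection $\mathcal D$ of $n$ digraphs on the same $n$ vertices with
$\delta^0(\mathcal D)\geq\frac n2$ has a transversal directed Hamilton cycle.
We give an elementary proof of their theorem. With no extra work, it covers
every $n$ and a weaker degree condition.

\begin{theorem}\label{thm:main}
Let $n\geq2$, and let $\mathcal D=\{D_1,\ldots,D_n\}$ consist of digraphs on
the same $n$ vertices. If
\[
  \delta^+(\mathcal D)+\delta^-(\mathcal D)\geq n,
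\]
and in particular if $\delta^0(\mathcal D)\geq\frac n2$, then $\mathcal D$ has
a transversal directed Hamilton cycle.
\end{theorem}

Theorem~\ref{thm:JK} is the case of symmetric digraphs, and
Theorem~\ref{thm:GH} is the case of identical digraphs. Our proof uses neither
of them, nor any other external result.

\subsection{Notation and Organization}

\noindent{\bf Notation.} We write $[n]=\{1,\ldots,n\}$, and $xy$ for the edge
directed from $x$ to $y$. The out- and in-neighborhoods of $x$ in $D$ are
$N_D^+(x)$ and $N_D^-(x)$, and their sizes are $d_D^+(x)$ and $d_D^-(x)$. We
put $d_D^+(x,S)=|N_D^+(x)\cap S|$. From now on all paths and cycles are
directed, and a cycle may have length two. The number of vertices of a path or
cycle $H$ is $|H|$.

Given a cycle $C$, we denote the successor of $x\in V(C)$ by $x^+$. For
$x,y\in V(C)$, the path which follows $C$ from $x$ to $y$ is $C[x,y]$; it is a
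single vertex if $x=y$. Paths written next to each other are to be
concatenated.

\medskip
\noindent{\bf Organization.} After discussing the method below, we prove a
counting lemma in Section~\ref{sec:prelim} and deduce the rotation lemma from
it in Section~\ref{sec:rot}. Theorem~\ref{thm:main} is proved in
Section~\ref{sec:proof}, and Section~\ref{sec:rem} contains some remarks.

\subsection{Discussion of the strategy}

To our knowledge, the only previous proof for semi-degree $\frac n2$ is that
of \cite{CLSW}. Building on \cite{CS}, it combines absorption, a regularity
lemma for digraph collections and a transversal blow-up lemma with an analysis
of three extremal structures.

We return instead to the approach of Joos and Kim \cite{JK}, and the following
plan is theirs. Find a cycle of length $n-1$ with distinct colors, form an
auxiliary digraph in which each vertex uses the edges of its own color, and
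recolor so that a vertex of large in-degree becomes an end of a Hamilton path.
Similar averaging, applied to an edge-maximal counterexample, was used earlier
by Aharoni, Georgakopoulos and Spr\"ussel \cite{AGS} for hypergraph matchings.

Joos and Kim close their Hamilton path by reversing a segment of it. As
observed in \cite{CLSW}, their rotations are not available in digraphs. Our
contribution is a replacement for this step, namely Lemma~\ref{lem:rot},
together with the counting argument behind it (Lemma~\ref{lem:circle}). In the
spirit of P\'osa \cite{Posa}, it counts the possible last vertices of a
Hamilton path with a fixed beginning. The operation involved, which splits a
path into a path and a cycle and then rejoins them, is classical (see, for
example, \cite{AV}). So is the choice of a longest cycle, familiar from proofs
of Theorem~\ref{thm:GH}. The important feature of Lemma~\ref{lem:rot} is that
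it needs \emph{no lower bound on in-degrees}, since the auxiliary digraph
inherits only the out-degree condition.

\subsection{Sketch of the proof of Theorem \ref{thm:main}}

Suppose for simplicity that $n=2d$ and $\delta^0(\mathcal D)\geq d$. Assign
distinct colors to the vertices, and let each vertex keep only the out-edges
of its color. The resulting digraph has minimum out-degree at least $d$, and
its Hamilton cycles are transversal. By the rotation lemma, it has a Hamilton
cycle as soon as some Hamilton path starts at a vertex of in-degree at least
$d-1$.

In an edge-maximal counterexample, some assignment gives a Hamilton path.
After at most one exchange of two colors we obtain a cycle of length $n-1$,
and by averaging some vertex $w$ on this cycle has in-degree at least $d+1$.
One more exchange gives a Hamilton path starting at $w$. This exchange costs
$w$ at most two in-neighbors, so the rotation lemma yields a Hamilton cycle.

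\section{Preliminaries}\label{sec:prelim}

In the following lemma, the cycle $C$ serves only to fix a cyclic order.

\begin{lemma}\label{lem:circle}
Let $k\geq1$, let $C$ be a cycle, and let $R,S\subseteq V(C)$ be disjoint sets
with $|R|=k+1$ and $|S|=k$. Let $F$ be a digraph on $R\cup S$ with
$d_F^+(a)\geq k+1$ for every $a\in R$. Then there are distinct $a,b\in R$ and
$z\in S$ such that $ab,bz\in E(F)$ and $a,b,z$ occur on $C$ in this cyclic
order.
\end{lemma}

\begin{proof}
Suppose not. Since $|S|=k$, every $a\in R$ has an out-neighbor in $R$. Let
$f(a)$ be the first one met when following $C$ from $a$, and put
$I_a=V(C[f(a),a])\setminus\{a\}$. All out-neighbors of $a$ in $R$ lie in
$I_a$. No out-neighbor $z\in S$ of $f(a)$ lies in $I_a$, since otherwise
$a,f(a),z$ would be the required triple. Hence
\begin{equation}\label{eq:arc}
  d_F^+(a,R)+d_F^+(f(a),S)\leq |I_a\cap R|+k-|I_a\cap S|.
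\end{equation}

As $f$ maps the finite set $R$ to itself, there are distinct
$a_1,\ldots,a_\ell\in R$ with $f(a_i)=a_{i-1}$ for all $i\in[\ell]$, where
$a_0=a_\ell$. The paths $C[a_0,a_1],\ldots,C[a_{\ell-1},a_\ell]$ form a closed
walk along $C$. If this walk goes around $C$ exactly $t$ times, then every
vertex of $C$ lies in exactly $t$ of the sets $I_{a_1},\ldots,I_{a_\ell}$.
Moreover $t<\ell$, because $a_1\notin I_{a_1}$. Summing \eqref{eq:arc} over
$a_1,\ldots,a_\ell$, which are permuted by $f$, we obtain
\[
  \ell(k+1)\leq\sum_{i=1}^{\ell}d_F^+(a_i)
  \leq t(k+1)+\ell k-tk=\ell k+t<\ell(k+1),
\]
a contradiction.
\end{proof}

\section{Rotating}\label{sec:rot}

This section concerns a single digraph and involves no colors.

\begin{lemma}[Rotation lemma]\label{lem:rot}
Let $D$ be a digraph on $n$ vertices with $\delta^+(D)\geq d$, where
$d\geq\frac n2$ is an integer. Let $Q$ be a nonempty initial segment of a
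Hamilton path of $D$, and let $T$ be the set of last vertices of the Hamilton
paths that begin with $Q$. If $D$ has no edge from $T$ to $V(Q)$, then
$|T|\geq d+1$.
\end{lemma}

\begin{proof}
Call $(P,C)$ a \textit{splitting} if $P$ is a path of $D$ beginning with $Q$,
$C$ is a cycle of $D$, and their vertex sets partition $V(D)$. If
$x_1\ldots x_n$ is a Hamilton path beginning with $Q$ and $x_nx_i\in E(D)$,
then $x_i\notin V(Q)$ by hypothesis, and so
\begin{equation}\label{eq:split}
  (x_1\ldots x_{i-1},\ x_i\ldots x_nx_i)\quad\text{is a splitting.}
\end{equation}
For the least such $i$, the cycle in \eqref{eq:split} contains $x_n$ and all
its out-neighbors, so it has at least $d+1$ vertices. Fix a splitting $(P,C)$
with $C$ as long as possible. Then $|C|=d+k$ for some $k\geq1$.

Let $v$ be the last vertex of $P$. The number of out-neighbors of $v$ on $C$
is at least
\[
  d-(|P|-1)=d-(n-d-k-1)\geq k+1.
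\]
Choose a set $R$ of $k+1$ vertices $a\in V(C)$ with $va^+\in E(D)$. For each
$a\in R$, the path $P\,C[a^+,a]$ is a Hamilton path, so $R\subseteq T$.
Furthermore $N_D^+(a)\subseteq V(C)$, since an edge from $a$ to $P$ would
give, by \eqref{eq:split}, a splitting with a longer cycle.

Suppose that $|T|\leq d$. Then we can choose a set
$S\subseteq V(C)\setminus T$ of size $k$. Define a digraph $F$ on $R\cup S$ by
\[
  E(F)=\bigl\{ax:\ a\in R,\ x\in(R\cup S)\setminus\{a\},\
  x^+\in N_D^+(a)\cup\{a\}\bigr\}.
\]
For $a\in R$, the set $N_D^+(a)\cup\{a\}$ contains at least $d+1$ of the $d+k$
vertices of $C$, so it misses at most $k-1$ of them. Therefore
$d_F^+(a)\geq 2k-(k-1)=k+1$.

By Lemma~\ref{lem:circle}, there are $a,b\in R$ and $z\in S$ in the cyclic
order $a,b,z$ with $ab,bz\in E(F)$. This order rules out $b^+=a$ and $z^+=b$,
so $ab^+$ and $bz^+$ are edges of $D$. The three paths $C[a^+,b]$, $C[b^+,z]$
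and $C[z^+,a]$ partition $V(C)$. Joining them by the edges $va^+$, $bz^+$ and
$ab^+$, we obtain the Hamilton path
\[
  P\ C[a^+,b]\ C[z^+,a]\ C[b^+,z].
\]
It begins with $Q$ and ends at $z$, contradicting $z\notin T$.
\end{proof}

\begin{corollary}\label{cor:start}
Let $D$ be a digraph on $n\geq2$ vertices with $\delta^+(D)\geq d$, where
$d\geq\frac n2$ is an integer. If $D$ has no Hamilton cycle, then the first
vertex $u$ of any Hamilton path satisfies $d_D^-(u)\leq d-2$.
\end{corollary}

\begin{proof}
Let $T$ be the set of last vertices of the Hamilton paths starting at $u$. As
there is no Hamilton cycle, the sets $T$, $N_D^-(u)$ and $\{u\}$ are pairwise
disjoint. Lemma~\ref{lem:rot} with $Q=u$ gives $|T|\geq d+1$, and so
$d_D^-(u)\leq n-(d+1)-1\leq d-2$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $\mathcal D$ is a counterexample, with vertex set $V$. After
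reversing all edges of all the digraphs if necessary, there is an integer
$d\geq\frac n2$ such that
\[
  \delta^+(\mathcal D)\geq d\qquad\text{and}\qquad
  \delta^-(\mathcal D)\geq n-d.
\]
Adding edges preserves these bounds. We may therefore assume that adding any
missing edge to any one $D_i$ creates a transversal Hamilton cycle. Since
$\mathcal D$ is a counterexample, some $D_i$ is not complete; in particular,
$n\geq3$.

For a bijection $\sigma:V\to[n]$, let $D^\sigma$ be the digraph on $V$ in
which
\[
  xy\in E(D^\sigma)\quad\text{if and only if}\quad xy\in E(D_{\sigma(x)}).
\]
Then $\delta^+(D^\sigma)\geq d$. A Hamilton cycle has exactly one edge leaving
each vertex, so a Hamilton cycle of $D^\sigma$ would be transversal in
$\mathcal D$. Thus no $D^\sigma$ has a Hamilton cycle, and
Corollary~\ref{cor:start} applies to each of them. Note also that exchanging
the values of $\sigma$ at two vertices affects only the edges leaving those
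two vertices.

\medskip
{\bf Step 1. Find $\sigma$ such that $D^\sigma$ has a Hamilton path.}
\medskip

Add a missing edge to some $D_i$, and take a transversal Hamilton cycle of the
enlarged collection. Let $\sigma(x)$ be the color of the edge leaving $x$ on
this cycle. Deleting the added edge leaves a Hamilton path $x_1x_2\ldots x_n$
of $D^\sigma$.

\medskip
{\bf Step 2. Find $\tau$ such that $D^\tau$ has a cycle of length $n-1$.}
\medskip

Let $T$ be the set of last vertices of the Hamilton paths of $D^\sigma$ that
begin with $Q=x_1x_2$. As $D^\sigma$ has no Hamilton cycle, it has no edge
from $T$ to $x_1$. If it has an edge from $T$ to $x_2$, then it has a cycle
with vertex set $V\setminus\{x_1\}$, and we take $\tau=\sigma$.

Otherwise, $|T|\geq d+1$ by Lemma~\ref{lem:rot}. Since $x_2$ has at least
$n-d$ in-neighbors in $D_{\sigma(x_1)}$, one of them, say $z$, belongs to $T$.
Take a Hamilton path $x_1x_2\ldots z$ of $D^\sigma$, and obtain $\tau$ from
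$\sigma$ by exchanging the values at $x_1$ and $z$. Then $D^\tau$ contains
both the subpath $x_2\ldots z$ and the edge $zx_2$, and these form a cycle of
length $n-1$.

\medskip
{\bf Step 3. Start a Hamilton path at a vertex of large in-degree.}
\medskip

Let $C$ be a cycle of length $n-1$ in $D^\tau$, and let $y$ be the vertex
outside $C$. As $y$ has an out-neighbor on $C$, it starts a Hamilton path of
$D^\tau$. Hence $d_{D^\tau}^-(y)\leq d-2$ by Corollary~\ref{cor:start}. The
average in-degree of $D^\tau$ is at least $d$, so some $w\in V(C)$ satisfies
$d_{D^\tau}^-(w)\geq d+1$.

Let $a$ be the predecessor of $w$ on $C$. The sets
\[
  \{x\in V(C):xy\in E(D_{\tau(a)})\}\qquad\text{and}\qquad
  \{x\in V(C):yx^+\in E(D_{\tau(y)})\}
\]
have sizes at least $n-d$ and $d$, respectively. Since $|C|=n-1$, they have a
common vertex $x$. Obtain $\rho$ from $\tau$ by exchanging the values at $a$
and $x$ (so $\rho=\tau$ if $x=a$).

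The digraph $D^\rho$ contains $xy$ and $yx^+$, as well as every edge of $C$
that leaves a vertex other than $a$ and $x$. Inserting $y$ immediately after
$x$ in $C[w,a]$ therefore gives a Hamilton path of $D^\rho$ starting at $w$.
However,
\[
  d_{D^\rho}^-(w)\geq d_{D^\tau}^-(w)-2\geq d-1,
\]
which contradicts Corollary~\ref{cor:start}.
\end{proof}

\section{Concluding remarks}\label{sec:rem}

The semi-degree bound in Theorem~\ref{thm:main} is sharp for every $n\geq3$.
Indeed, the complete bipartite digraph with parts of sizes
$\lceil\frac n2\rceil-1$ and $\lfloor\frac n2\rfloor+1$ has no Hamilton cycle,
and every $D_i$ may be taken equal to it.

Our proof uses the same pair of degree bounds, $d$ and $n-d$, for all colors.
We do not know whether they may depend on the color.

\begin{question}
Let $D_1,\ldots,D_n$ be digraphs on the same $n$ vertices with
$\delta^+(D_i)+\delta^-(D_i)\geq n$ for each $i\in[n]$. Must there be a
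transversal directed Hamilton cycle?
\end{question}

Cheng, Li, Sun and Wang \cite{CLSW} also ask whether minimum semi-degree
$\lceil\frac{3n-4}{8}\rceil$ suffices for collections of oriented graphs. Our
method does not apply to that question, because Lemma~\ref{lem:rot} requires
out-degree at least $\frac n2$.

\end{document}
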